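\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Assumption}{Assumption}
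\renewcommand{\theAssumption}{\Alph{Assumption}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{L\'evy-driven Volterra equations of heat type:\\
sharp existence conditions and uniqueness for heavy-tailed noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stochastic Volterra equations on $\R_+\times\R^d$ with a Lipschitz nonlinearity, a kernel dominated by the heat kernel, and a homogeneous L\'evy basis with L\'evy measure $\la$ as integrator. A solution is constructed whenever the large jumps have a logarithmic moment of order $d/2$ and the small jumps satisfy a condition that depends on the dimension. For $d\le2$, the requirements are the same as for additive noise. For $d\ge3$, the condition is that $|\log r|\int_{|z|\le r}|z|^{1+2/d}\,\la(\dd z)$ vanishes as $r\downarrow0$. We show that it is necessary if integrable solutions are to exist for all Lipschitz coefficients, and that the linear equation has a phase transition when the limit is positive and finite. We also prove uniqueness, without any moment assumption on the solution, in $d=1$ and whenever the small jumps are subcritical. For the stochastic heat equation with stable noise, and with any noise in dimension one, uniqueness holds among all mild solutions.
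\end{abstract}

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq}
Y(t,x)=Y_0(t,x)+\int_0^t\int_{\R^d}G(t,x;s,y)\si(Y(s,y))\,\La(\dd s,\dd y),\qquad (t,x)\in\R_+\times\R^d.
\end{equation}
Here $\si$ is Lipschitz continuous, $\La$ is a homogeneous L\'evy basis with L\'evy measure $\la$, and $|G(t,x;s,y)|$ is at most a multiple of $g(t-s,x-y)$, where
\[ g(t,x)=(4\pi t)^{-d/2}\ee^{-|x|^2/(4t)}\one_{\{t>0\}}. \]
If $G(t,x;s,y)=g(t-s,x-y)$, which we abbreviate to $G=g$, then \eqref{eq} is the stochastic heat equation in the mild form of Walsh \cite{Walsh}.

Saint Loubert Bi\'e \cite{SLB} solved the heat equation when $\int|z|^p\,\la(\dd z)<\infty$ for a suitable $p<1+2/d$. Chong \cite[Thm.~3.1]{Chong1} extended this to general Volterra kernels. Since one exponent has to serve both the small and the large jumps, stable noise is excluded. The localization results of \cite{Balan} and \cite[Thm.~3.5]{Chong1} avoid this restriction only if finitely many large jumps occur in finite time, which is not the case for homogeneous noise on $\R^d$. In \cite{Chong2}, a solution is constructed when the small jumps have a moment of order $p<1+2/d$ and the large jumps one of order $q>p/(2+2/d-p)$. Uniqueness was left open there. It is listed as an open problem in \cite{Jim1} and again, for stable noise, in the recent paper \cite{Jim2}.

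More is known for the linear equation $\si(u)=\beta u$, mainly for noise with positive jumps. Berger and Lacoin \cite{BL} found that the exact condition on the large jumps is
\begin{equation}\label{large}
\int_{|z|>1}(\log|z|)^{d/2}\,\la(\dd z)<\infty .
\end{equation}
Berger, Chong and Lacoin \cite{BCL} constructed a mild solution under \eqref{large} if $d=1$, or if $d\ge2$ and
\begin{equation}\label{bcl}
\int_{|z|\le1}|z|^{1+2/d}\,\big|\log|z|\big|\,\la(\dd z)<\infty .
\end{equation}
They proved uniqueness under further assumptions that cover stable noise. Their conditions are optimal for $d\le2$, while a gap remains for $d\ge3$.

We treat all Lipschitz coefficients and jumps of both signs, and we identify the condition for $d\ge3$. It turns out not to be an integral test. The relevant quantity is
\begin{equation}\label{ell}
\ell(\la):=\limsup_{r\downarrow0}\ |\log r|\int_{|z|\le r}|z|^{1+2/d}\,\la(\dd z)\in[0,\infty],
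\end{equation}
and the right condition is $\ell(\la)=0$, which is strictly weaker than \eqref{bcl}. In addition, we solve the uniqueness problem for all noises considered in \cite{Chong2}, and more generally for all noises with \eqref{large} whose small jumps have a moment of some order $p<1+2/d$.

Two points remain open. If $d\ge2$ and the small jumps have no moment of order below $1+2/d$, we prove uniqueness only for bounded $\si$. For other $\si$ we show that the solution is the limit of the Picard scheme and of the truncated equations. Secondly, the necessity of $\ell(\la)=0$ is proved for integrable solutions and for limits of truncated equations, not for arbitrary solutions.

Several of our tools come from earlier work. Conditioning on the large jumps and the size-biasing argument for degeneracy are taken from \cite{BL,BCL}, and we use one finiteness result of \cite{BL} as it stands. The idea of estimating a multiple integral differently on different parts of its domain appears in \cite{BCL}. Mixed norms are a standard device for $U$-statistics \cite{GLZ,Rz}. The main new ingredients are the way the domain is split, the recursion that controls the pieces, the hierarchical clusters in the lower bound, and the localization in the uniqueness proof.

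Section~\ref{prelim} fixes the setting. Section~\ref{results} contains the existence and uniqueness theorems, and Section~\ref{sharp} shows that their conditions are sharp. Auxiliary results are collected in Section~\ref{lemmata}, and the theorems are proved in Section~\ref{proofs}.

\section{Preliminaries}\label{prelim}

The following notation is used throughout.
\begin{center}
\begin{tabular}{p{2.2cm}p{12cm}}
admissible $p$ & an exponent $p\in[1,2]$ with $p<1+2/d$;\\
$\kappa_q$ & $(q-1)d/2$, so that $\kappa_p<1$ for admissible $p$;\\
$g_j(t,x)$ & $g(jt,x)$;\\
$B^p_\loc$ & predictable fields $\phi$ with $\sup_{t\le T,\,x\in\R^d}\E|\phi(t,x)|^p<\infty$ for all $T$;\\
$\cL^p$ & predictable fields $\phi$ with $\int_0^T\int_{\R^d}\ee^{-\eps|x|^2}|\phi(t,x)|^p\,\dd x\,\dd t<\infty$ a.s.\ for all $T,\eps>0$;\\
$C$ & a finite constant that may change from line to line.
\end{tabular}
\end{center}
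For $q\ge1$ we have
\begin{equation}\label{gq}
g^q(t,x)=c_q\,t^{-\kappa_q}g(t/q,x),\qquad c_q=q^{-d/2}(4\pi)^{-\kappa_q}\le1 .
\end{equation}
Hence, for admissible $p$ and $T,\eps>0$, there is $\eps'>0$ such that for all $s\le T$ and $y\in\R^d$,
\begin{equation}\label{gauss}
\int_s^T\!\!\int_{\R^d}\ee^{-\eps|x|^2}g^p(t-s,x-y)\,\dd x\,\dd t\le C\ee^{-p\eps'|y|^2},\qquad
\ee^{-\eps|y|^2}\le Cg\big(T+\tfrac1{4\eps}-s,y\big).
\end{equation}

We work on a stochastic basis $(\Omega,\mathcal F,\mathbb F,\Prob)$ satisfying the usual hypotheses. As in \cite[Sect.~2]{Chong1}, $\La$ is a homogeneous L\'evy basis relative to $\mathbb F$:
\[ \La(\dd t,\dd x)=b\,\dd t\,\dd x+\La^{\mathrm c}(\dd t,\dd x)+\int_{|z|\le1}z\,(\mu-\nu)(\dd t,\dd x,\dd z)+\int_{|z|>1}z\,\mu(\dd t,\dd x,\dd z). \]
Here $\La^{\mathrm c}$ is Gaussian white noise of variance $c\ge0$, and $\mu$ is a Poisson measure with intensity $\nu=\dd t\,\dd x\,\la(\dd z)$. For $r\in(0,1)$ we put $\La^r:=\La-\int_{|z|\le r}z\,(\mu-\nu)(\cdot,\dd z)$.

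Stochastic integrals are understood in the sense of \cite{BJ}. The integrable functions form a complete space under the Daniell mean, and a predictable function dominated by an integrable one is integrable. By \cite[Thm.~4.1]{CK}, a predictable $H$ is integrable if and only if a.s.
\begin{equation}\label{crit}
\iint\Big(|H|\Big|b+\int z\big(\one_{\{|Hz|\le1\}}-\one_{\{|z|\le1\}}\big)\la(\dd z)\Big|+cH^2+\int(|Hz|^2\wedge1)\,\la(\dd z)\Big)\dd t\,\dd x<\infty .
\end{equation}
Integrals that depend on parameters are always taken in predictable versions, see \cite{SY} and \cite[Lemma~6.2]{Chong1}.

\begin{Definition}
Write $J(\phi)$ for the right-hand side of \eqref{eq} with $\phi$ in place of $Y$. A predictable field $Y$ is a \emph{solution} if, for every $(t,x)$, $J(Y)(t,x)$ exists and equals $Y(t,x)$ a.s. Modifications are identified. A solution is an \emph{$L^1$-solution} if $Y\in B^1_\loc$ and, for every $(t,x)$,
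\[ \sup_{\theta}\ \E\Big|\iint\theta\,G(t,x;\cdot)\si(Y)\,\dd\La\Big|<\infty, \]
where $\theta$ runs through the predictable fields with $|\theta|\le1$.
\end{Definition}

In the proofs, the noise is split at a level $a\in(0,1)$. Let $(\zeta_i,\eta_i)$, with $\zeta_i=(s_i,y_i)$, be the atoms of $\mu$ with $|\eta_i|>a$. Then $\La=\int z\,N(\cdot,\dd z)+V$, where
\[ N:=\one_{\{|z|\le a\}}(\mu-\nu)+\La^{\mathrm c}\otimes\delta_1,\qquad V:=b_a\,\dd t\,\dd x+\sum_i\eta_i\delta_{\zeta_i},\qquad b_a:=b-\int_{a<|z|\le1}z\,\la(\dd z). \]
The martingale measure $N$ has intensity $\nu_a:=\dd t\,\dd x\,\la_a(\dd z)$ with $\la_a:=\one_{\{|z|\le a\}}\la+c\delta_1$.

Let $\cG$ be the $\si$-field generated by all $(\zeta_i,\eta_i)$, let $\mathbb G$ be the filtration $\mathbb F$ initially enlarged by $\cG$, and set $\|X\|_{p,\cG}:=\E[|X|^p\mid\cG]^{1/p}$. The increments of $N$ after time $t$ are independent of $\mathcal F_t\vee\cG$, so $N$ keeps its characteristics under $\mathbb G$. Let $H$ be $\mathbb G$-predictable with values in a separable Hilbert space, $p\in[1,2]$ and $q\in\{p,2\}$, with $q=2$ if $c\ne0$. The Burkholder--Davis--Gundy inequalities (see \cite{MR}) give
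\begin{equation}\label{bdg}
\Big\|\int H\,\dd N\Big\|_{p,\cG}\le C_0\Big\|\Big(\int|H|^q\,\dd\nu_a\Big)^{1/q}\Big\|_{p,\cG},
\end{equation}
where $C_0$ depends only on $p$. If $H$ is $\mathbb F$-predictable, $Hz$ is $N$-integrable under $\mathbb G$ and $\int|H|\,\dd|V|<\infty$ a.s., then $H$ is $\La$-integrable under $\mathbb F$, and its integral is the sum of the two parts.

We shall need to evaluate fields at the points $\zeta_i$. By the compensation formula, these points a.s.\ avoid every $\mathbb F$-predictable set of $\Prob\otimes\mathrm{Leb}$-measure zero. Furthermore, let $X(t,x)=\int H(t,x;\cdot)\,\dd N$, with $\mathbb F$-predictable integrands that vanish from time $t$ on. Then $X(\zeta_i)$ a.s.\ equals the $\mathbb G$-integral of $H(\zeta_i;\cdot)$ whenever the integrals exist. This is clear for $H=\varphi(t,x)H'(s,y,z)\one_{\{s<t\}}$, and it extends by a monotone class argument and dominated convergence.

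\section{Existence and uniqueness results}\label{results}

\begin{Assumption}\label{A}\
\begin{enumerate}
\item[(1)] $Y_0$ is predictable and bounded on $\Omega\times[0,T]\times\R^d$ for every $T$.
\item[(2)] There is $C_\si>0$ with $|\si(u)-\si(u')|\le C_\si|u-u'|$ for all $u,u'\in\R$.
\item[(3)] $G$ is measurable, and for every $T$ there is $C_G>0$ with $|G(t,x;s,y)|\le C_Gg(t-s,x-y)$ whenever $t\le T$.
\item[(4)] Condition \eqref{large} holds.
\item[(5)] If $d=2$, then $c=0$ and \eqref{bcl} holds. If $d\ge3$, then $c=0$ and $\ell(\la)=0$. There is no condition if $d=1$.
\end{enumerate}
\end{Assumption}

\begin{Theorem}\label{exist}
Under Assumption~\ref{A}, Equation~\eqref{eq} has a solution $Y$ with the following properties.
\begin{enumerate}
\item[(1)] $Y\in\cL^p$ for every admissible $p$. If moreover $\int_{|z|>1}|z|^p\,\la(\dd z)<\infty$, then $Y\in B^p_\loc$ and $Y$ is an $L^1$-solution.
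\item[(2)] If $\phi$ is predictable and $\si(\phi)$ is bounded on finite time intervals, then $J^n(\phi)(t,x)\to Y(t,x)$ in probability. In particular, $Y$ is the only solution if $\si$ is bounded.
\item[(3)] Let $Y^r$ be the corresponding solution for the noise $\La^r$. Then $Y^r(t,x)\to Y(t,x)$ in probability as $r\downarrow0$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{unique}
Let Assumption~\ref{A}(2)--(4) hold and let $Y_0$ be any predictable field.
\begin{enumerate}
\item[(1)] Suppose that for some admissible $p$,
\begin{equation}\label{sub}
\int_{|z|\le1}|z|^p\,\la(\dd z)<\infty,\qquad c=0\ \text{ if }p<2 .
\end{equation}
Then \eqref{eq} has at most one solution with $Y-Y_0\in\cL^p$.
\item[(2)] Let $G=g$. Suppose that $d=1$, or that $c=0$ and there are an admissible $p$ and $r_0>0$ with
\begin{equation}\label{reg}
\int_{|z|\le r}|z|^p\,\la(\dd z)\le Cr^p\la(\{|z|>r\}),\qquad 0<r\le r_0 .
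\end{equation}
Then \eqref{eq} has at most one solution altogether.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Condition \eqref{sub} implies Assumption~\ref{A}(5), and it always holds with $p=2$ if $d=1$. So under \eqref{sub} and Assumption~\ref{A}(1)--(4) there is exactly one solution in $\cL^p$. The class $\cL^p$ is defined path by path and contains $B^p_\loc$.
\end{Remark}

\begin{Example}
Consider the stochastic heat equation with a bounded initial condition. Let $\La$ be $\alpha$-stable with $\alpha<2\wedge(1+2/d)$ and arbitrary skewness and drift. Then \eqref{large} holds, and \eqref{reg} holds for every admissible $p>\alpha$. For every Lipschitz $\si$ there is therefore one and only one mild solution on $\R_+\times\R^d$. The same is true for tempered stable noise in this range of $\alpha$, for gamma noise, and for compound Poisson noise satisfying \eqref{large}.
\end{Example}

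\section{Sharpness of the conditions}\label{sharp}

In this section $G=g$ and $Y_0\equiv1$. We first recall the obstructions that are already present for additive noise.

\begin{Proposition}\label{additive}
Suppose that \eqref{eq} has a solution for $\si\equiv1$. Then \eqref{large} holds. If $d\ge2$, then also $c=0$ and $\int_{|z|\le1}|z|^{1+2/d}\,\la(\dd z)<\infty$. If $d=2$, then \eqref{bcl} holds.
\end{Proposition}

For $d\ge3$ there is a further obstruction, which is caused by the multiplicative structure. Let $\la_+$ be the restriction of $\la$ to $(0,\infty)$.

\begin{Theorem}\label{phase}
For every $d\ge3$ there are constants $\varepsilon_d,K_d\in(0,\infty)$ with the following property. Let $c=0$, $\int(|z|^{1+2/d}\wedge|z|)\,\la(\dd z)<\infty$ and $\si(u)=\beta u$ with $\beta>0$.
\begin{enumerate}
\item[(1)] If $\beta^{1+2/d}\ell(\la)<\varepsilon_d$, then \eqref{eq} has an $L^1$-solution $Y$, and $Y^r(t,x)\to Y(t,x)$ in probability as $r\downarrow0$.
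\item[(2)] If $\beta^{1+2/d}\ell(\la_+)>K_d$, then \eqref{eq} has no $L^1$-solution. If in addition $\la=\la_+$, then $Y^r(t,x)\to0$ in probability for all $t>0$ and $x\in\R^d$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{iff}\
\begin{enumerate}
\item[(1)] For $d=1$, Equation~\eqref{eq} has a unique solution for every Lipschitz $\si$ if and only if \eqref{large} holds.
\item[(2)] For $d=2$, it has a solution for every Lipschitz $\si$ if and only if $c=0$ and \eqref{large} and \eqref{bcl} hold.
\item[(3)] For $d\ge3$ and $\int_{|z|>1}|z|\,\la(\dd z)<\infty$, it has an $L^1$-solution for every Lipschitz $\si$ if and only if $c=0$ and $\ell(\la)=0$.
\end{enumerate}
\end{Corollary}

\begin{Example}
Let $d\ge3$, $c=0$ and
\[ \la(\dd z)=z^{-2-2/d}\,|\log z|^{-2}\,(\log|\log z|)^{-\rho}\,\one_{(0,\ee^{-3})}(z)\,\dd z,\qquad\rho\in\R. \]
Condition \eqref{bcl} holds only for $\rho>1$, but $\ell(\la)=0$ for all $\rho>0$. Thus \eqref{bcl} is not necessary, even in the linear case. For $\rho<0$ we have $\ell(\la)=\infty$, and the linear equation degenerates for every $\beta>0$. For $\rho=0$ we have $\ell(\la)=1$, and it is solvable for small $\beta$ and degenerates for large $\beta$. The additive equation is solvable for every $\rho$.
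\end{Example}

\section{A series of lemmata}\label{lemmata}

We start with the large jumps. For $\beta>0$, $j\ge1$ and $\zeta\in\R_+\times\R^d$, let
\[ Z_{\beta,j}(\zeta):=1+\sum_{k\ge1}\beta^k\sum_{i_1,\dots,i_k}\ \prod_{l=1}^k|\eta_{i_l}|\,g_j(\zeta_{i_{l+1}}-\zeta_{i_l}),\qquad\zeta_{i_{k+1}}:=\zeta . \]
Only chains with increasing times contribute to the sum.

\begin{Lemma}\label{big}
Assume \eqref{large}.
\begin{enumerate}
\item[(1)] $Z_{\beta,j}(\zeta)<\infty$ a.s.\ for all $\beta$, $j$ and $\zeta$.
\item[(2)] $Z:=Z_{\beta,1}$ satisfies $\sum_{s_i\le T}\ee^{-\eps|y_i|^2}|\eta_i|Z(\zeta_i)<\infty$ a.s.\ for all $T,\eps>0$, and $Z\in\cL^p$ for every admissible $p$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (1) is \cite[Prop.~2.5]{BL}, after reversing time and rescaling space. For (2), note that $Z=1+\beta\sum_ig(\cdot-\zeta_i)|\eta_i|Z(\zeta_i)$. By the second inequality in \eqref{gauss}, the sum in the statement is at most $CZ(T+1/(4\eps),0)$. Minkowski's inequality and the first inequality in \eqref{gauss} then give $Z\in\cL^p$.
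\end{proof}

Next we estimate iterated integrals with random coefficients. Partition $\{1,\dots,n\}$ into three sets $R$, $A$ and $A'$. For $i\in R$, let $\xi_i=(t_i,x_i)$ and $N_i=V$. For $i\notin R$, let $\xi_i=(t_i,x_i,z_i)$ and $N_i=N$. Let $f(\xi_1,\dots,\xi_n)$ be a $\cG$-measurable kernel with values in a separable Hilbert space that vanishes unless $t_1<\dots<t_n$. Given real $\mathbb G$-predictable $\theta_i$ with $|\theta_i|\le1$, define
\begin{gather*}
I_0(f):=f,\qquad I_n(f):=\int\theta_n(\xi_n)\,I_{n-1}(f(\cdot,\xi_n))\,N_n(\dd\xi_n),\\
\|f\|_{R,A}:=\int\Big(\int\Big(\int|f|^2\,\dd\nu_a^{\otimes A'}\Big)^{p/2}\dd\nu_a^{\otimes A}\Big)^{1/p}\dd|V|^{\otimes R}.
\end{gather*}

\begin{Lemma}\label{mixed}
Let $p\in[1,2]$, and let $A=\emptyset$ if $c\ne0$. If $\|f\|_{R,A}<\infty$ a.s., then $I_n(f)$ exists and $\|I_n(f)\|_{p,\cG}\le C_0^{\,n-|R|}\|f\|_{R,A}$.
\end{Lemma}

\begin{proof}
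We use induction on $n$, for all Hilbert spaces $\mathsf H$ simultaneously. In each case below, Minkowski's inequality shows that $f(\cdot,\xi_n)$ has finite norm for almost every $\xi_n$, so the inner integral exists.

If $n\in R$, we apply Minkowski's inequality to the $V$-integral and then the induction hypothesis.

If $n\in A$, then \eqref{bdg} with $q=p$ and the induction hypothesis give the bound
\[ C_0^{\,n-|R|}\Big(\int\|f(\cdot,\xi_n)\|_{R,A\setminus\{n\}}^p\,\nu_a(\dd\xi_n)\Big)^{1/p}\le C_0^{\,n-|R|}\|f\|_{R,A}. \]
The last step moves the $L^p(\nu_a)$-norm inside the $|V|$-integrals.

If $n\in A'$, regard $f$ as a kernel $\tilde f$ in $n-1$ variables with values in $L^2(\nu_a;\mathsf H)$. It has the same norm as $f$. Moreover, $I_{n-1}(\tilde f)$ is the function $\xi_n\mapsto I_{n-1}(f(\cdot,\xi_n))$: this is clear for finite sums of product kernels and follows in general by density. So \eqref{bdg} with $q=2$ yields $\|I_n(f)\|_{p,\cG}\le C_0\|I_{n-1}(\tilde f)\|_{p,\cG}$, and the induction hypothesis applies.
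\end{proof}

The next lemma is the source of the quantity $\ell(\la)$. Let $d\ge2$, $\gamma:=d/2-1$ and $\vartheta\in(0,1]$. For a measure $m$ on $\R$, put $\bar m(r):=m([r,\infty))$ and
\[ [m]:=\int\psi\,\dd m+\one_{\{d\ge3\}}\sup_{r>0}r\,\bar m(r),\qquad\psi(u):=\ee^{\vartheta(u\wedge0)}\big(1+u_+\one_{\{d=2\}}\big). \]
Given $u_0,\dots,u_k\in\R$, $v_1,\dots,v_k>0$ and a non-empty set $S=\{i_0<\dots<i_r\}\subseteq\{0,\dots,k\}$, let
\[ F(S):=\sum_{i\in S}u_i-\sum_{j=1}^r\ \min_{i_{j-1}<l\le i_j}v_l,\qquad F^\circ:=F(\{0,\dots,k\}),\qquad F_*:=\min_SF(S). \]

\begin{Lemma}\label{tree}
There is $C=C(d,\vartheta)$ such that, with $u_0=0$, for all $m$ and $k$,
\[ \int_{\R^k}\int_{(0,\infty)^k}\ee^{-\gamma(F^\circ-F_*)+\vartheta F_*}\,\dd v\;m^{\otimes k}(\dd u)\le(C[m])^k . \]
\end{Lemma}

\begin{proof}
a) For two measures $m,m'$, let $m\star m'$ be the image of
\[ \ee^{-\gamma(u\vee u'-v)_+}\,m(\dd u)\,m'(\dd u')\,\one_{\{v>0\}}\dd v \]
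under the map $(u,u',v)\mapsto\min\{u,u',u+u'-v\}$. We claim that
\begin{equation}\label{algebra}
[m\star m']\le C_\star[m][m'],\qquad C_\star=C_\star(d,\vartheta).
\end{equation}
Write $\underline u=u\wedge u'$ and $\overline u=u\vee u'$. For $v\le\overline u$, the image point is $\underline u$. For $v>\overline u$, it is $\underline u-(v-\overline u)$, and the weight is $1$. Let $\Psi(u,u')$ be the weighted $v$-integral of $\psi$ evaluated at the image point. If $\overline u\le0$, then $\Psi=\psi(u)\psi(u')/\vartheta$.

Let $d=2$ and $\overline u>0$. Then
\[ \Psi=\overline u\,\psi(\underline u)+\int_{-\infty}^{\underline u}\psi(s)\,\dd s\le(\overline u+\underline u_++1/\vartheta)\,\psi(\underline u)\le(2+1/\vartheta)\,\psi(u)\psi(u'), \]
which proves \eqref{algebra}.

Let $d\ge3$ and $\overline u>0$. Then $\psi(\overline u)=1$, so $\Psi\le(1/\gamma+1/\vartheta)\psi(u)\psi(u')+\underline u_+$. Since $\bar m(r)\le[m](1\wedge r^{-1})$ for $r>0$, the last term integrates to $\int_0^\infty\bar m(s)\bar m'(s)\,\dd s\le2[m][m']$. Finally, for $r>0$,
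\[ (m\star m')([r,\infty))\le\frac1\gamma\bar m(r)\bar m'(r)+\int_r^\infty\bar m(s)\bar m'(s)\,\dd s\le\Big(\frac1\gamma+1\Big)\frac{[m][m']}{r}. \]
This completes the proof of \eqref{algebra}.

b) Let $m_0=\delta_0$ and $m_i=m$ for $i\ge1$. For $i\le j$, define $F^\circ$ and $F_*$ in the same way for the index set $\{i,\dots,j\}$. Let $m_{i,j}$ be the image under $F_*$ of
\[ \ee^{-\gamma(F^\circ-F_*)}\prod_{i\le l\le j}m_l(\dd u_l)\prod_{i<l\le j}\dd v_l , \]
so that $m_{i,i}=m_i$. Suppose that $v_l$ is the smallest of $v_{i+1},\dots,v_j$. Mark the quantities for $\{i,\dots,l-1\}$ by one prime and those for $\{l,\dots,j\}$ by two. A set $S$ that meets both parts has $F(S)=F(S')+F(S'')-v_l$. Therefore
\begin{align*}
F_*&=\min\{F_*',F_*'',F_*'+F_*''-v_l\},\\
F^\circ-F_*&=(F^\circ-F_*)'+(F^\circ-F_*)''+(F_*'\vee F_*''-v_l)_+ .
\end{align*}
Dropping the constraint that $v_l$ be smallest, we get $m_{i,j}\le\sum_{l=i+1}^jm_{i,l-1}\star m_{l,j}$. This is the recursion of the Catalan numbers, which are at most $4^k$. As $[\,\cdot\,]$ is monotone and subadditive and $[\delta_0]=1$, \eqref{algebra} gives $[m_{0,k}]\le(4C_\star[m])^k$. Since $F_*\le F(\{0\})=0$, the integral in the statement equals $\int\psi\,\dd m_{0,k}\le[m_{0,k}]$.
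\end{proof}

We now bound a chain of small jumps between two fixed points $(t_0,x_0)$ and $(t_{n+1},x_{n+1})$. For $\beta_0>0$, put
\[ W_n:=\prod_{i=0}^ng(t_{i+1}-t_i,x_{i+1}-x_i)\prod_{i=1}^n|\beta_0z_i| . \]

\begin{Lemma}\label{block}
Let Assumption~\ref{A}(5) hold, let $p$ be admissible and let $T,\beta_0>0$. If $a$ is small enough, there is $C_1<\infty$ with the following property. For all $n\ge0$ and $0\le t_0<t_{n+1}\le T$, the domain of $(\xi_1,\dots,\xi_n)$ can be partitioned into sets $D_A$, $A\subseteq\{1,\dots,n\}$, defined in terms of the times and jump sizes only, such that
\[ \sum_A\|W_n\one_{D_A}\|_{\emptyset,A}\le C_12^{-n}g(t_{n+1}-t_0,x_{n+1}-x_0). \]
For $d=1$, only $A=\emptyset$ is used. For $d\ge3$, the hypothesis $\ell(\la)=0$ may be replaced by $\beta_0^{1+2/d}\ell(\la)<\varepsilon(d,p)$, where $\varepsilon(d,p)>0$ depends only on $d$ and $p$.
\end{Lemma}

\begin{proof}
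Abbreviate $\bar g=g(t_{n+1}-t_0,x_{n+1}-x_0)$. By \eqref{gq},
\begin{equation}\label{ck}
\int_{\R^d}g^q(t,x-y)g^q(t',y)\,\dd y\le\Big(\frac{t+t'}{tt'}\Big)^{\kappa_q}g^q(t+t',x).
\end{equation}
For $d=1$, this and Dirichlet's integral give
\[ \|W_n\|_{\emptyset,\emptyset}^2\le\bar g^2\Big(\beta_0^2\sqrt T\int z^2\,\la_a(\dd z)\Big)^n\frac{\Gamma(1/2)^{n+1}}{\Gamma((n+1)/2)}, \]
which suffices. From now on let $d\ge2$, so that $p<2$.

a) \emph{The partition.} Put $\tau_i:=|\beta_0z_i|^{2/d}$. For $A=\{i_1<\dots<i_r\}$, with $i_0=0$ and $i_{r+1}=n+1$, set
\[ w_A:=(t_{n+1}-t_0)\prod_{i\in A}\tau_i\Big/\prod_{j=0}^r(t_{i_{j+1}}-t_{i_j}),\qquad w:=w_{\{1,\dots,n\}},\qquad w_*:=\max_Aw_A . \]
Let $D_A$ be the set on which $A$ is the first maximizer in some fixed order. With $\rho(\dd t,\dd z):=|\beta_0z|\,\dd t\,\la_a(\dd z)$, define
\[ Q_n:=\int_{t_0<t_1<\dots<t_{n+1}}w^{\kappa_2}\,w_*^{\kappa_p-\kappa_2}\,\dd\rho^{\otimes n},\qquad Q_0=1 . \]
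We integrate out the space variables by \eqref{ck}, first those in $A'=\{1,\dots,n\}\setminus A$ with $q=2$ and then those in $A$ with $q=p$. Since $|\beta_0z_i|^q=|\beta_0z_i|\tau_i^{\kappa_q}$, this gives
\[ \|W_n\one_{D_A}\|_{\emptyset,A}^p\le\bar g^p\int_{E_A}w_A^{\kappa_p}\Big(\int(w/w_A)^{\kappa_2}\one_{D_A}\,\dd\rho^{\otimes A'}\Big)^{p/2}\dd\rho^{\otimes A}, \]
where $E_A$ is the set on which $w_A\ge w_S$ for all $S\subseteq A$. We have $\int_{E_A}w_A^{\kappa_p}\,\dd\rho^{\otimes A}\le Q_{|A|}$, and $w_A=w_*$ on $D_A$. So H\"older's inequality yields
\begin{equation}\label{QQ}
\|W_n\one_{D_A}\|_{\emptyset,A}^p\le\bar g^p\,Q_{|A|}^{1-p/2}\,Q_n^{p/2}.
\end{equation}

b) \emph{Reduction to one endpoint.} For a chain $t_0<t_1<\dots<t_k$ with a free right end, put
\[ w_A':=\prod_{j=1}^r\frac{\tau_{i_j}}{t_{i_j}-t_{i_{j-1}}}. \]
Define $w'$, $w_*'$ and $Q_k'$ as above, with each gap $t_i-t_{i-1}$ ranging over $(0,T)$.

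In $Q_n$, consider the region where $t_{j+1}-t_j$ is the largest of the $n+1$ gaps, and use the other gaps as variables. The chain splits into $j$ points attached to $t_0$ and $n-j$ points attached, in reversed time, to $t_{n+1}$. The weight $w$ is at most $n+1$ times the product of the two weights $w'$. The maximum $w_*$ is at least the product of the two maxima $w'_*$. As $\kappa_p<\kappa_2$,
\begin{equation}\label{Qsplit}
Q_n\le(n+1)^{\kappa_2}\sum_{j=0}^nQ_j'Q_{n-j}' .
\end{equation}

c) \emph{Logarithmic variables.} Let $u_0=0$, $u_i=\log(T/\tau_i)$, $v_i=\log(T/(t_i-t_{i-1}))>0$ and $\vartheta=1-\kappa_p$. Let $m$ be the image of $|\beta_0z|^{1+2/d}\la_a(\dd z)$ under $z\mapsto\log(T/|\beta_0z|^{2/d})$. Then $w'=\ee^{-F^\circ}$ and $\dd\rho^{\otimes k}=(w')^{-1}\,m^{\otimes k}(\dd u)\,\dd v$.

For $i<i'$ we have $t_{i'}-t_i\le2^{i'-i}T\exp(-\min_{i<l\le i'}v_l)$. Hence $w'_A\ge2^{-k}\ee^{-F(A\cup\{0\})}$. Adding the index $0$ to a set does not increase $F$, so $w_*'\ge2^{-k}\ee^{-F_*}$. Lemma~\ref{tree} now gives
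\[ Q_k'=\iint(w')^{\gamma}(w_*')^{-\gamma-\vartheta}\,\dd v\,m^{\otimes k}(\dd u)\le2^{k(\gamma+\vartheta)}(C[m])^k . \]
By \eqref{Qsplit}, $Q_n\le(C'[m])^n$ with $C'=C'(d,p)$. If $C'[m]\le1/16$, then \eqref{QQ} bounds the sum over $A$ by $2^n4^{-n}\bar g$, as required.

It remains to check that $[m]$ is small. For $d=2$, \eqref{bcl} implies $[m]\to0$ as $a\downarrow0$. For $d\ge3$ and $\ell(\la)<\infty$, the total mass of $m$ tends to $0$ and its support moves to $+\infty$. Therefore $\limsup_{a\downarrow0}[m]\le(2/d)\beta_0^{1+2/d}\ell(\la)$.
\end{proof}

For a predictable $\theta$, write $T_\theta\phi(t,x):=\iint G(t,x;s,y)\theta(s,y)\phi(s,y)\,\La(\dd s,\dd y)$.

\begin{Lemma}\label{iterates}
Let Assumption~\ref{A}(3)--(5) hold, let $p$ be admissible and let $T>0$. For small $a$, there are $\beta>0$ and $\cG$-measurable fields $R_n\ge0$ with $\sum_nR_n\le CZ_{\beta,1}$ on $[0,T]\times\R^d$ such that the following holds.
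\begin{enumerate}
\item[(1)] For all predictable $\theta_1,\dots,\theta_n$ bounded by $C_\si$ and all $t\le T$, the iterate $T_{\theta_n}\cdots T_{\theta_1}1(t,x)$ exists, and $\|T_{\theta_n}\cdots T_{\theta_1}1(t,x)\|_{p,\cG}\le R_n(t,x)$.
\item[(2)] This remains true if some of the $n$ integrators are replaced by $\La^r$ or $\La-\La^r$, where $r<a$. If $\La-\La^r$ occurs at least once, then $R_n(t,x)$ can be replaced by a bound that does not depend on the $\theta_i$ and tends to $0$ a.s.\ as $r\downarrow0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $a$ as in Lemma~\ref{block} with $\beta_0=C_0C_\si C_G$. Split each of the $n$ integrators into its $N$-part and its $V$-part. We obtain $2^n$ iterated integrals as in Lemma~\ref{mixed}, with coefficients $\theta_i/C_\si$. Fix one of them, with $|R|=k$. The indices in $R$ cut the remaining ones into blocks of lengths $n_0,\dots,n_k\ge0$.

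Insert the factor $1=\int g(t_1,x_1-x_0)\,\dd x_0$ and put $t_0=0$. Then $C_0^{n-k}$ times the absolute value of the kernel is at most
\[ (C_\si C_G)^k\int_{\R^d}\prod_{l=0}^kW_{n_l}\,\dd x_0 . \]
The endpoints of the blocks are, in this order, $(0,x_0)$, the $k$ points indexed by $R$, and $(t,x)$.

Split the kernel according to the product of the partitions from Lemma~\ref{block}, which do not depend on $x_0$, and apply Lemma~\ref{mixed} to each piece. By Minkowski's inequality, the $x_0$-integral can be taken outside the norms. For fixed endpoints, the norms factorize over the blocks. So the iterated integral exists, and its $\|\cdot\|_{p,\cG}$-norm is at most
\[ (C_\si C_G)^kC_1^{k+1}2^{-(n_0+\dots+n_k)}\int\prod_{l=1}^kg(\chi_{l+1}-\chi_l)\,|V|(\dd\chi_1)\cdots|V|(\dd\chi_k),\qquad\chi_{k+1}=(t,x). \]
Let $R_n$ be the sum of these $2^n$ bounds. We sum over $n_0,\dots,n_k$ and $k$, and integrate out the Lebesgue part of $|V|$ with the semigroup property of $g$. This gives $\sum_nR_n\le2C_1\ee^{\beta|b_a|t}Z_{\beta,1}$ with $\beta=2C_1C_\si C_G$. By Lemma~\ref{big}, the bounds are finite a.s.\ at each fixed point and at each $\zeta_i$. By the last two paragraphs of Section~\ref{prelim} and induction on $n$, the $2^n$ integrals add up to $T_{\theta_n}\cdots T_{\theta_1}1$ at these points.

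In (2), the kernels are multiplied by indicators of $\{|z_i|>r\}$ or $\{|z_i|\le r\}$, and some of the $2^n$ terms are absent. This can only decrease the norms. The last claim follows by dominated convergence.
\end{proof}

The final lemma gives the lower bound. Let $d\ge3$, and let $m$ now be the image of $z^{1+2/d}\la_+(\dd z)$ under $u(z):=-(2/d)\log z$. Let $\La_h$ be the compensated sum of those jumps $z>0$ for which $u(z)\in[h,2h)$. Let $X_h\in B^1_\loc$ be the solution of $X_h=1+\beta\iint gX_h\,\dd\La_h$.

\begin{Lemma}\label{degen}
There is $\beta_d<\infty$ with the following property. If $\beta=\beta_d$, $\int_0^1z^{1+2/d}\,\la(\dd z)<\infty$ and $\ell(\la_+)>d$, then $X_h(t,0)\to0$ in probability along some sequence $h\to\infty$, for every $t>0$.
\end{Lemma}

\begin{proof}
Put $m_h:=m([h,2h))$. If $hm_h<1$ for all large $h$, summing over dyadic intervals gives $(2/d)\ell(\la_+)=\limsup_hh\bar m(h)\le2$, which is excluded. So $1/h\le m_h\le1$ along a sequence $h\to\infty$, to which we restrict ourselves. We take $\beta\ge1$.

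a) \emph{Size-biasing.} Reverse time, and let $\omega$ be the Poisson process of the jumps of $\La_h$ in $(0,t)\times\R^d$. Let $\la_h$ be its L\'evy measure. Integrating out the compensator in the Picard series gives
\begin{equation}\label{chain}
X_h(t,0)=\ee^{-\beta t\int z\,\la_h(\dd z)}\sum_{k\ge0}\beta^k\sum_{\xi_1,\dots,\xi_k\in\omega}\ \prod_{i=1}^kz_i\,g(t_i-t_{i-1},x_i-x_{i-1}),
\end{equation}
where $(t_0,x_0)=(0,0)$. By Mecke's formula, $\E[X_h(t,0)\Phi(\omega)]=\E[\Phi(\omega\cup\omega')]$ for all $\Phi\ge0$. Here $\omega'$ consists of the points $(s,B_s,z)$, where $B$ is a Brownian motion with transition density $g$, the pairs $(s,z)$ form a Poisson process with intensity $\beta z\,\dd s\,\la_h(\dd z)$, and these two are independent of each other and of $\omega$.

b) \emph{Clusters.} Let $q:=\Prob(|B_1|\le1)$ and $\eps_0:=1/(4\log(32/q^2))$. Let $n$ be the power of two in $(\eps_0h/2,\eps_0h]$. Consider $n$ points with $t_1<\dots<t_n$, and put $u_i=u(z_i)\in[h,2h)$ and $v_i=-\log(t_{i+1}-t_i)$. For a dyadic block $I\subseteq\{1,\dots,n\}$, set
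\[ u_I:=\sum_{i\in I}u_i-\sum_{i,\,i+1\in I}v_i . \]
If $I',I''$ are the halves of $I$ and $v_I$ is the variable $v_i$ between them, then $u_I=u_{I'}+u_{I''}-v_I$. Call a block \emph{good} if each of its dyadic sub-blocks $I$ of size $2^j\ge2$, itself included, satisfies
\[ 0\le u_I-h\big(\tfrac12+2^{-j-1}\big)<2^{-j-1}/m_h . \]
These windows lie in $[h/2,h)$, and each lies below the previous one. So in a good block,
\begin{equation}\label{gap}
v_I\ge u_{I'}\vee u_{I''}\ge h/2 .
\end{equation}
The $n$ points are \emph{good} if $\{1,\dots,n\}$ is good. They then span a time interval of length at most $\delta:=n\ee^{-h/2}$, which is less than $t/2$ for large $h$. They form a \emph{cluster} if, in addition, $|x_{i+1}-x_i|\le\sqrt{t_{i+1}-t_i}$ for all $i<n$.

The map $(v_I)_I\mapsto(u_I)_I$ is triangular and preserves volume. So the good configurations of a block of size $2^j$ have, with respect to $\prod m(\dd u_i)\prod\dd v_i$, the measure
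\begin{equation}\label{vol}
m_h\prod_{l=1}^j2^{-(l+1)2^{j-l}}\in\big[8^{-2^j}/h,\ 1\big].
\end{equation}
Let $\varpi$ be the volume of the unit ball. In $\omega$, a point has intensity $\ee^{(1+d/2)u}m(\dd u)$, and a gap with its space constraint has weight $\varpi\ee^{-(1+d/2)v}\dd v$. In $\omega'$, if space is ignored, the corresponding expressions are $\beta\ee^um(\dd u)$ and $\ee^{-v}\dd v$.

\emph{Completion bound.} Fix the points with indices in a non-empty set $S$. Then the intensity measure of the choices of the other points that produce a cluster in $\omega$ is at most $(1\vee\varpi)^n$. For good tuples in $\omega'$, it is at most $\beta^n$.

This follows by induction over the blocks that meet $S$. If both halves of $I$ meet $S$, we multiply their bounds. If only $I'$ does, we integrate out $I''$ together with the gap $v_I$. By \eqref{gap} and \eqref{vol}, this costs at most
\[ \varpi^{|I''|}\sup_{u}\int_{u}^\infty\ee^{(1+d/2)(u-v)}\,\dd v\le\varpi^{|I''|} \]
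in $\omega$, and in the same way at most $\beta^{|I''|}$ in $\omega'$.

c) \emph{Clusters in $\omega$.} Let $\mathsf N(\omega)$ be the number of clusters with $t_1\le t/2$ and $|x_1|\le h$. By \eqref{vol},
\[ \E\,\mathsf N(\omega)\le t\,h^d\varpi^n\ee^{(1+d/2)h}. \]
The variance of $\mathsf N(\omega)$ is the expected number of ordered pairs of such clusters that share a point. There are at most $4^n$ choices for the two sets of shared indices. So for large $h$,
\[ \Var\mathsf N(\omega)\le4^n(1\vee\varpi)^n\,\E\,\mathsf N(\omega)\le\ee^{C_2h}, \]
where $C_2>0$ depends only on $d$.

d) \emph{Clusters in $\omega'$.} Let $\mathsf n$ be the expected number of good tuples in $\omega'$ with $t_1\le t/2$, and let $\mathsf N'$ be the number of clusters among them. By \eqref{vol} and the independence of Brownian increments,
\[ \mathsf n\ge\frac t{2h}(\beta/8)^n\ee^{h/2},\qquad\E\,\mathsf N'=q^{n-1}\mathsf n . \]
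We split $\E[(\mathsf N')^2]$ into three parts. Pairs that share a point contribute at most $4^n\beta^n\mathsf n$. Pairs without a common point but with overlapping time spans contribute at most $4\delta\mathsf n^2/t$. Pairs with disjoint time spans contribute at most $(\E\,\mathsf N')^2$. Thus, by the choice of $\eps_0$,
\[ \frac{\Var\mathsf N'}{(\E\,\mathsf N')^2}\le\frac{Ch}t\,(32/q^2)^n\,\ee^{-h/2}\le\frac{Ch}{t}\,\ee^{-h/4}\to0 . \]
Also, $\mathsf N'=\mathsf N(\omega')$ on the event $\{\sup_{s\le t}|B_s|\le h\}$. Hence $\mathsf N(\omega')\ge(q\beta/8)^n$ with probability tending to one.

e) Choose $\beta=\beta_d$ so that $(q\beta/8)^{\eps_0/2}\ge\ee^{C_2}$, and let $\mathcal E:=\{\mathsf N\ge\E\,\mathsf N(\omega)+\ee^{C_2h}/2\}$. By c) and Chebyshev's inequality, $\Prob(\omega\in\mathcal E)\to0$. Since $\mathsf N(\omega\cup\omega')\ge\mathsf N(\omega)+\mathsf N(\omega')$, parts c) and d) give $\Prob(\omega\cup\omega'\in\mathcal E)\to1$. By a),
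\[ \E[X_h(t,0)\wedge1]\le\Prob(\omega\in\mathcal E)+\Prob(\omega\cup\omega'\notin\mathcal E)\to0 .\qedhere \]
\end{proof}

\section{Proof of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{exist}]
a) Fix $T$ and an admissible $p$, and take $a$, $R_n$ and $Z=Z_{\beta,1}$ from Lemma~\ref{iterates}. Let $Y^{(0)}=Y_0$ and $Y^{(n)}=J(Y^{(n-1)})$. For predictable $\phi,\phi'$ we can write $\si(\phi)-\si(\phi')=\theta(\phi-\phi')$ with a predictable $\theta$ bounded by $C_\si$. By induction, all iterates exist and
\[ Y^{(n)}-Y^{(n-1)}=T_{\theta_n}\cdots T_{\theta_2}T_{\si(Y_0)}1,\qquad\|Y^{(n)}(t,x)-Y^{(n-1)}(t,x)\|_{p,\cG}\le CR_n(t,x). \]
So $Y^{(n)}(t,x)$ converges a.s.\ for each $(t,x)$. Let $Y$ be the limit where it exists, and $0$ elsewhere. The field $Y$ is predictable, does not depend on $T$, $p$ or $a$, and satisfies
\begin{equation}\label{YZ}
\|Y(t,x)\|_{p,\cG}\le CZ(t,x),\qquad t\le T .
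\end{equation}
Lemma~\ref{iterates} also gives, uniformly over predictable $|\theta|\le1$,
\begin{equation}\label{daniell}
\Big\|\iint\theta\,G(t,x;\cdot)\big(\si(Y^{(n)})-\si(Y^{(n-1)})\big)\,\dd\La\Big\|_{p,\cG}\le CR_{n+1}(t,x).
\end{equation}
Since $\E[1\wedge\sum_{k>n}R_k(t,x)]\to0$, the sequence $G(t,x;\cdot)\si(Y^{(n)})$ is Cauchy in the Daniell mean. It converges $\Prob\otimes\mathrm{Leb}$-a.e.\ to $G(t,x;\cdot)\si(Y)$. This function is therefore integrable, the integrals converge, and $Y$ is a solution.

b) By \eqref{YZ} and Lemma~\ref{big}(2), the integral $\int_0^T\int\ee^{-\eps|x|^2}|Y|^p\,\dd x\,\dd t$ has a finite conditional expectation given $\cG$. Hence $Y\in\cL^p$.

Now let $\int_{|z|>1}|z|^p\,\la(\dd z)<\infty$. The field $Z$ is the Picard limit for the linear heat equation driven by $\sum_i|\eta_i|\delta_{\zeta_i}$, whose L\'evy measure has a finite $p$-th moment. By \cite[Cor.~3.2]{Chong1}, $Z\in B^p_\loc$. So \eqref{YZ} gives $Y\in B^p_\loc$, and summing \eqref{daniell} over $n$ shows that $Y$ is an $L^1$-solution. This proves (1).

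c) For $\phi$ as in (2), $J^n(\phi)-Y^{(n)}$ has the form $T_{\theta_n}\cdots T_{\theta_2}T_{\si(\phi)-\si(Y_0)}1$. Its conditional norm is at most $CR_n\to0$. If $\si$ is bounded, we may take for $\phi$ any solution. This proves (2).

d) Let $Y^{r,(n)}$ be the Picard iterates for $\La^r$. By Lemma~\ref{iterates}(2), they converge to $Y^r$ at a rate that is uniform in $r<a$. It therefore suffices to show that $Y^{r,(n)}(t,x)\to Y^{(n)}(t,x)$ in probability for fixed $n$. For some predictable $|\theta|\le C_\si$,
\[ Y^{(n)}-Y^{r,(n)}=\iint G\,\si(Y^{(n-1)})\,\dd(\La-\La^r)+\iint G\,\theta\,\big(Y^{(n-1)}-Y^{r,(n-1)}\big)\,\dd\La^r . \]
Moreover, $\si(Y^{(n-1)})=\si(Y_0)+\sum_{k=1}^{n-1}\theta_{k+1}(Y^{(k)}-Y^{(k-1)})$. By induction, $Y^{(n)}-Y^{r,(n)}$ is a sum of at most $n^2$ iterates with uniformly bounded coefficients, each containing the integrator $\La-\La^r$. Lemma~\ref{iterates}(2) gives (3).
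\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
a) \emph{Localization.} Let $Y,Y'$ be two solutions as in (1). Put $D=Y-Y'\in\cL^p$ and $H=\si(Y)-\si(Y')$, and fix $T$ and $a$. For every $\eps>0$, a.s.,
\[ \sup_{s_i\le T}\ee^{-\eps|y_i|^2}|\eta_i|<\infty,\qquad\sum_{s_i\le T}\ee^{-\eps|y_i|^2}|D(\zeta_i)|<\infty . \]
The first statement follows from Lemma~\ref{big}(2). The second holds because the compensator of the sum is a.s.\ finite. Thus $\sum_{s_i\le T}\ee^{-\eps|y_i|^2}|\eta_iD(\zeta_i)|<\infty$ a.s.\ for every $\eps>0$.

Call a point of $[0,T]\times\R^d$ \emph{typical} if it lies outside a suitable Lebesgue null set or is one of the $\zeta_i$. By \eqref{gauss}, \eqref{sub}, Fubini's theorem and Section~\ref{prelim}, at typical points we have
\[ D=\int GHz\,\dd N+\int GH\,\dd V , \]
and both integrals exist separately.

Let $\varphi(y):=\exp(-|y|^2/(16(T+1)))$ and
\[ U_t:=\int_0^t\int_{\R^d}\varphi^p|D|^p\,\dd y\,\dd s+\sum_{s_i\le t}\varphi(y_i)|\eta_iD(\zeta_i)| . \]
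This process is finite and increasing. It is also $\mathbb G$-predictable, because the $(\zeta_i,\eta_i)$ are $\cG$-measurable and $D$ is predictable. For $k\in\mathbb N$, put $e(t,x):=\|D(t,x)\one_{\{U_t\le k\}}\|_{p,\cG}$. Then
\begin{equation}\label{apriori}
\int_0^T\int_{\R^d}\varphi^pe^p\,\dd y\,\dd s\le k,\qquad e(\zeta_i)\le\frac k{a\,\varphi(y_i)}\quad\text{for }s_i\le T .
\end{equation}
On $\{U_t\le k\}$, the integrals defining $D(t,x)$ do not change if $H(s,y)$ is replaced by $H(s,y)\one_{\{U_s\le k\}}$. We apply \eqref{bdg} with $q=p$ to the $N$-integral and Minkowski's inequality to the $V$-integral. With $*$ denoting space--time convolution, we obtain at typical points
\[ e\le C(g^p*e^p)^{1/p}+C\,g*e+CS,\qquad S:=\sum_ig(\cdot-\zeta_i)|\eta_i|\,e(\zeta_i). \]

b) \emph{Removing the small jumps.} By H\"older's inequality and \eqref{gq},
\[ e^p\le CS^p+K*e^p,\qquad K(t,x):=C't^{-\kappa_p}g(t,x), \]
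for some constant $C'$. The convolution powers of $K$ are
\[ K^{*n}(t,x)=\frac{(C'\,\Gamma(1-\kappa_p))^n}{\Gamma(n(1-\kappa_p))}\,t^{n(1-\kappa_p)-1}g(t,x). \]
So $\sum_{n\ge1}K^{*n}\le CK$ for $t\le T$. For large $n$, we also have $K^{*n}(t-s,x-y)\le\delta_n\ee^{|x|^2/(4T)}\varphi^p(y)$ with $\delta_n\to0$. Hence $K^{*n}*e^p\to0$ by \eqref{apriori}, and iteration gives $e^p\le CS^p+CK*S^p$.

For $t\le T$, we have $g^p\le CK$, $K*g^p\le CK$ and $K^{1/p}\le Cg_2$. Minkowski's inequality therefore yields, at typical points,
\begin{equation}\label{atoms}
e\le C_3\sum_ig_2(\cdot-\zeta_i)|\eta_i|\,e(\zeta_i),
\end{equation}
with a deterministic constant $C_3\ge1$.

c) \emph{Removing the large jumps.} Fix $j$ with $s_j\le T$. Iterate \eqref{atoms} $n$ times at $\zeta_j$, and then use the second bound in \eqref{apriori}. With $i_{n+1}=j$ and $\zeta_{i_{n+2}}=(T+1,0)$, we get
\[ |\eta_j|\,g_2((T+1,0)-\zeta_j)\,e(\zeta_j)\le\frac ka\,C_3^n\sum_{i_1,\dots,i_n}\frac1{\varphi(y_{i_1})}\prod_{l=1}^{n+1}|\eta_{i_l}|\,g_2(\zeta_{i_{l+1}}-\zeta_{i_l}). \]
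Now $g_2(t,x)=2^{d/2}g_4(t,x)\ee^{-|x|^2/(16t)}$. By the Cauchy--Schwarz inequality, the product of these exponential factors along a chain is at most $\varphi(y_{i_1})$. So the right-hand side is at most $k/a$ times the term of order $n+1$ in the series $Z_{\beta,4}(T+1,0)$, where $\beta=2^{d/2}C_3$. By Lemma~\ref{big}(1), it tends to $0$.

Thus $e(\zeta_j)=0$ for all $j$, and $e=0$ a.e.\ by \eqref{atoms}. Letting $k,T\to\infty$, we find $H=0$ $\Prob\otimes\mathrm{Leb}$-a.e. The equation then gives $D(t,x)=0$ a.s.\ for every $(t,x)$. This proves (1).

d) \emph{Proof of (2).} Take $p=2$ if $d=1$. Then \eqref{sub} holds in both cases. By (1), it suffices to show that every solution satisfies $Y-Y_0\in\cL^p$.

Fix $T$ and $\eps$, take $\eps'$ from \eqref{gauss}, and now let $\varphi(y):=\ee^{-\eps'|y|^2}$. Set $H_1:=\varphi^{1/2}\si(Y)\one_{[0,T]}$ and $H_2:=\varphi^{1/2}H_1$. The function $g(T'-s,y)\si(Y(s,y))$ is integrable for every $T'$, because $Y$ is a solution. By the second inequality in \eqref{gauss}, $H_1$ and $H_2$ are integrable too. So \eqref{crit} allows us to write, on $[0,T]\times\R^d$,
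\[ H_2\,\dd\La=\dd M'+\dd V',\qquad\dd M':=H_2\,\dd\La^{\mathrm c}+\int H_2z\,\one_{\{|H_2z|\le1\}}\,\dd(\mu-\nu), \]
where $V'$ is a.s.\ a finite signed measure. We claim that the continuous increasing process
\[ U'_t:=\int_0^t\int_{\R^d}\Big(cH_2^2+\int(|H_2z|^p\wedge1)\,\la(\dd z)\Big)\dd y\,\dd s \]
is a.s.\ finite. For $p=2$, this is contained in \eqref{crit}. Otherwise we distinguish two regions.

Where $|H_1|\ge1/r_0$, condition \eqref{reg} bounds the inner integral by $C\la(\{|H_1z|>1\})$, which is integrable by \eqref{crit}. Elsewhere, the inner integral is at most $C\int(|\varphi^{1/2}(y)z|^p\wedge1)\,\la(\dd z)$. The $y$-integral of this expression is at most
\[ C\int_{|z|\le1}|z|^p\,\la(\dd z)+C\int_{|z|>1}(1+\log|z|)^{d/2}\,\la(\dd z)<\infty , \]
which proves the claim.

By \eqref{gauss}, the $L^p([0,T]\times\R^d,\ee^{-\eps|x|^2}\dd t\,\dd x)$-norm of $g(\cdot-s,\cdot-y)/\varphi(y)$ is bounded uniformly in $(s,y)$. By Minkowski's inequality, $\iint(g/\varphi)\,\dd V'$ a.s.\ belongs to this space. Stop $M'$ when $U'$ reaches $k$. By the Burkholder--Davis--Gundy inequality, the $p$-th power of the norm of $\iint(g/\varphi)\,\dd M'$ then has expectation at most $Ck$. The two integrals add up to $Y-Y_0$ almost everywhere. Letting $k\to\infty$, we obtain $Y-Y_0\in\cL^p$.
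\end{proof}

\begin{proof}[Proof of Proposition~\ref{additive}]
The function $g(1-s,y)$ must satisfy \eqref{crit}. The set $\{s\le1\colon|z|g(s,y)>1\}$ has measure of order $(\log|z|)^{d/2}$ as $|z|\to\infty$ and of order $|z|^{1+2/d}$ as $z\to0$. For $d\ge2$, $g$ is not square integrable near $s=0$, so $c=0$. For $d=2$, we have $|z|g(s,y)\le1$ when $s\ge|z|$, and $\int_{|z|}^1\int g^2\,\dd y\,\dd s$ is of order $|\log|z||$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{phase}]
a) The proof of Theorem~\ref{exist} uses Assumption~\ref{A}(5) only through Lemma~\ref{block}. Here $\beta_0=C_0\beta$ for every $T$. So that proof with $p=1$ gives (1), with $\varepsilon_d=\varepsilon(d,1)C_0^{-1-2/d}$.

b) Let $K_d:=d\,\beta_d^{1+2/d}$. Replacing $(\La,\beta)$ by $(s\La,\beta/s)$ with $s>0$ changes neither the equation nor $\beta^{1+2/d}\ell(\la_+)$. So in (2) we may assume that $\beta=\beta_d$ and $\ell(\la_+)>d$. Write $\La=b_1\,\dd t\,\dd x+\La_h+\La'$, where $b_1$ is the mean of $\La$ and $\La'$ is the compensated sum of the jumps not in $\La_h$. Let $\cH_h$ be the $\si$-field generated by $\La_h$.

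Suppose that $Y$ is an $L^1$-solution. Take for $\theta$ random signs on the intervals of finer and finer partitions of $[0,t]$. Khintchine's inequality and Fatou's lemma then give
\[ \E\Big[\Big(\iiint g^2(t-s,x-y)\,Y^2(s,y)\,z^2\,\dd\mu\Big)^{1/2}\Big]<\infty . \]
The basis $\La'$ keeps its characteristics when $\mathbb F$ is enlarged by $\cH_h$. So by Davis's inequality, $\iint gY\,\dd\La'$ is integrable and has conditional mean zero given $\cH_h$.

The other two parts of the integral converge absolutely in $L^1$. Let $\bar Y$ be the predictable projection of $Y$ onto the filtration of $\La_h$. As future jumps are independent of the past, $\bar Y(t,x)=\E[Y(t,x)\mid\cH_h]$. Conditioning the equation on $\cH_h$ shows that $\bar Y\in B^1_\loc$ solves
\[ \bar Y=1+\beta\iint g\bar Y\,(b_1\,\dd s\,\dd y+\dd\La_h). \]
This equation has only one solution in $B^1_\loc$ by \cite[Cor.~3.2]{Chong1}. Hence
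\begin{equation}\label{proj}
\E[Y(t,x)\mid\cH_h]=\ee^{\beta b_1t}X_h(t,x).
\end{equation}
The variables $X_h(t,0)$ are therefore uniformly integrable. Since they have mean one, this contradicts Lemma~\ref{degen}.

c) If $\la=\la_+$, then $Y^r\ge0$ by a formula of the type \eqref{chain}. Also, $Y^r$ is an $L^1$-solution for $\La^r$ by Theorem~\ref{exist}(1). So \eqref{proj} holds for $Y^r$ as soon as $r$ is smaller than all jumps of $\La_h$. By Jensen's inequality and translation invariance,
\[ \limsup_{r\downarrow0}\E[Y^r(t,x)\wedge1]\le\E\big[(\ee^{\beta b_1t}X_h(t,0))\wedge1\big]. \]
The right-hand side tends to $0$ along the sequence from Lemma~\ref{degen}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{iff}]
Sufficiency follows from Theorems~\ref{exist} and~\ref{unique}(2). Necessity in (1) and (2) is Proposition~\ref{additive}. In (3), that proposition gives $c=0$ and the integrability hypothesis of Theorem~\ref{phase}. If $\ell(\la)>0$, then the positive jumps of $\La$ or those of $-\La$ have a positive value of $\ell$. By Theorem~\ref{phase}(2), there is then no $L^1$-solution for $\si(u)=\beta u$ or for $\si(u)=-\beta u$ when $\beta$ is large.
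\end{proof}

\end{document}
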